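\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Q}{\mathcal Q}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\medskip\nobreak}
\begin{document}

\title{\bf 6-D model with a causal brane medium: scalar condensation,
zero 4-D Cosmological Constant and positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fluid of $3$-branes coupled to six-dimensional gravity through a
metric-independent measure is known to leave four dimensions uncurved, even
when conformal invariance is broken. It has been proposed that singular
branes then make a scalar field condense. We show that this cannot happen in
a fluid, and we generalize the theory to a medium of branes labelled by a
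sphere-valued scalar with a general first-derivative Lagrangian. All compact
warped vacua are flat. Under a non-degeneracy condition we find them all.
They are rational maps of the sphere, they carry any number of branes of
unequal tensions at arbitrary positions, and they exist for an open set of
Lagrangians and tensions although the winding is quantized. The scalar takes
arbitrary values on the branes, so a symmetry can be broken by a potential
whose only minimum is symmetric. We then prove that the absence of
superluminal sound in the medium implies a fully nonlinear positive energy
theorem for the vacua with smooth branes. No supersymmetry is assumed. An
integration constant has to match the tensions, and the size of the extra
dimensions remains a modulus.
\end{abstract}

\sect{I Introduction}

Branes of codimension two have a special place among the attempts to
understand the smallness of the vacuum energy. The tension of a $3$-brane in
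six dimensions removes a wedge from the transverse space and does not
directly curve the brane \cite{cone}. It has proved hard to turn this fact
into a theory without fine tuning. If a magnetic flux supports the transverse
sphere, its quantization or conservation relates the tensions to the bulk
cosmological constant \cite{flux}. In gauged supergravity the regular vacua
are flat \cite{ggp}, but the flux again imposes a relation among the
parameters \cite{ns}. If a sigma model supports the extra dimensions
\cite{gz,rr,lp}, the flat solutions are holomorphic maps. An integer winding
then ties the tensions to the coupling, and the bulk cosmological constant
must be set to zero by hand \cite{lp}. A recent five-dimensional construction
admits only flat vacua at the price of a preferred foliation, and its
stability has been examined at quadratic order \cite{kmp}.

Another approach uses an integration measure that is independent of the
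metric \cite{gk}. Guendelman, and Guendelman and Spallucci, obtained with it a
conformally invariant fluid of $3$-branes which curves only the extra
dimensions \cite{gs}. In \cite{g} Guendelman broke the conformal invariance
with a non-ideal fluid and a scalar potential, and found that the
four-dimensional Ricci tensor still vanishes. He also argued that the scalar
is frozen on the singular branes and varies between them, which would break a
symmetry without a tachyonic mass. That paper constructs no solution of the
broken theory and does not address stability.

Our aim is to obtain flatness, existence without tuned couplings, condensation
and nonlinear stability in a single covariant theory. There are four results.
\begin{itemize}
\item[(A)] Flatness holds for compact warped geometries, whatever the
Lagrangian of the medium.
\item[(B)] In the model of \cite{g} the scalar is constant and sits at a
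critical point of its potential. The proposed condensate does not exist there.
\item[(C)] It does exist if the scalar itself labels the branes. We classify
the vacua for a general non-degenerate Lagrangian and show that they survive
small changes of this Lagrangian and of the tensions.
\item[(D)] If the medium is causal, every vacuum with smooth branes is a
ground state: $E\ge|P|$, and $E=0$ only for the vacuum geometry.
\end{itemize}
Result (A) is a short extension of \cite{g}, by an integration like that in
\cite{ggp}. Holomorphic solutions are known for the two-derivative sigma model
\cite{gz,rr,lp}, as is a Bogomolny bound for its strings \cite{cg}. The proof
of (D) uses Witten's method \cite{w}, which Dai extended to compactifications
with parallel spinors \cite{dai}. Charged (spin$^c$) spinors were used for
K\"ahler metrics in \cite{dww} and for positive energy in \cite{gmsv}, where
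they require a strengthened energy condition. That causality can imply
ordinary energy conditions is known in nonlinear electrodynamics \cite{rt};
see \cite{wong} for concave Lagrangians of maps. What is new here, to our
knowledge, is the solution of the theory for a general Lagrangian, and the
proof that causality alone gives the strengthened condition, with exactly the
coefficient that the flat vacuum saturates.

Sections II and III set up the action and its equations. Sections IV, V and VI
derive (A), (B) and (C). Section VII turns causality into a local inequality,
from which Section VIII deduces (D). The limitations are collected at the end.

\sect{II The Brane Medium and the Modified Measure}

We use the signature $(-+++++)$ and write $\kappa^2=8\pi G_{(5+1)}$. The action
is
\begin{equation}
S=\int d^6x\,\Phi\left[\frac{1}{2\kappa^2}\,g^{AB}R_{AB}(\Gamma)
-\U(\alpha,X)-|\sigma|\right],\qquad
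\Phi\,d^6x=d\phi^1\wedge\dots\wedge d\phi^6 .\label{action}
\end{equation}
The metric and the torsion-free connection $\Gamma$ are independent. We take
$\Phi>0$. The six fields $\phi^a$ are needed only locally, and may be patched
by volume-preserving maps.

The scalar $\alpha$ takes values in a two-sphere with coordinates $\alpha^I$,
and
\begin{equation}
X^{IJ}=g^{AB}\partial_A\alpha^I\partial_B\alpha^J,\qquad
H_{IJ}=2\,\frac{\partial\U}{\partial X^{IJ}} .
\end{equation}
Here $\U$ is a smooth function of $\alpha$ and of the positive definite matrix
$X$. Positivity of $X$ says that the level sets of $\alpha$ are timelike
$3$-branes. They fill spacetime, and $X$ measures their compression and shear.

The last term describes additional ideal branes. If $Y$ is a second pair of
labels and $\tau\ge0$ is a two-form on the label space, then $\sigma=Y^*\tau$
and $|\sigma|^2=\frac12\sigma_{AB}\sigma^{AB}$. This is the conformally
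invariant fluid of \cite{gs}. A bump in $\tau$ is a smooth brane, and a delta
function is a singular brane.

The example to keep in mind is
\begin{equation}
\U=\tfrac12\,m_{IJ}X^{IJ}+V(\alpha)+F(u),\qquad u=\sqrt{\det m\,\det X},
\label{example}
\end{equation}
where $m_{IJ}$ is a metric on the sphere. These are the kinetic term, potential
and non-ideal fluid of \cite{g} (our $F$ has the opposite sign), except that
the scalar now labels the fluid.

\sect{III Field Equations and the Constraint}

Define
\begin{equation}
\bar g_{AB}=s\,g_{AB},\qquad s=\left(\Phi/\sqrt{-g}\,\right)^{1/2}.
\end{equation}
Then $\Phi g^{AB}=\sqrt{-\bar g}\,\bar g^{AB}$, so $\Gamma$ is the
Levi-Civita connection of $\bar g$. Varying $g^{AB}$ and $\alpha$ gives
\begin{align}
\bar R_{AB}&=\kappa^2\left(H_{IJ}\,\partial_A\alpha^I\partial_B\alpha^J
+\sigma_{AC}\,\sigma_B{}^C/|\sigma|\right),\label{ricci}\\
\partial_A\!\left(\Phi g^{AB}H_{IJ}\,\partial_B\alpha^J\right)
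&=\Phi\,\partial\U/\partial\alpha^I .\label{scalar}
\end{align}
The $\sigma$ term is the same whether $g$ or $\bar g$ is used. Varying $Y$ says
that each ideal brane is an extremal surface of $\bar g$. Varying $\phi^a$ says
that the bracket in (\ref{action}) is a constant $M$. Together with the trace of
(\ref{ricci}) this is the constraint
\begin{equation}
\tfrac12\,H_{IJ}X^{IJ}=\U+M .\label{constraint}
\end{equation}
A bulk cosmological constant, meaning a constant added to $\U$, only shifts $M$.

From Section VI on we assume that, for $M$ in an open interval $\I$ and for all
$\alpha$, the medium has a unique equilibrium in the following sense.
\begin{itemize}
\item[(i)] The function $X\mapsto(\U+M)/\sqrt{\det X}$ has exactly one critical
point $X_*(\alpha)$. It is a non-degenerate absolute minimum, with value
$\theta(\alpha)>0$.
\item[(ii)] For each $\bar X>0$ the function
$s\mapsto(\U(\alpha,s\bar X)+M)/s$ has exactly one critical point. It is a
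non-degenerate minimum, with value $\E(\alpha,\bar X)$.
\end{itemize}
Condition (ii) says that the constraint determines $\Phi$, and it is used only
for stability. By the implicit function theorem $X_*$, $\theta$ and $\E$ are
smooth. The critical point equation in (i) is
\begin{equation}
H=(\U+M)\,X^{-1}.\label{crit}
\end{equation}
Since $1/\sqrt{\det X}$ is a density, $\Theta=\theta\,d\alpha^1\wedge d\alpha^2$
is a positive two-form on the target sphere. We call its integral the tension of
the medium. Because $X_*$ is a critical point, its variation with $M$ drops out
of the derivative:
\begin{equation}
\T(M)=\int_{S^2}\Theta,\qquad
\frac{d\T}{dM}=\int_{S^2}\frac{d^2\alpha}{\sqrt{\det X_*}}>0 .\label{tension}
\end{equation}

Let us check the assumptions for (\ref{example}), with any smooth $V$ and with
$F(0)=0$, $F'>0$, $F''>0$ and $F'\to\infty$. We have
\begin{equation}
\frac{\U+M}{u}=\frac{\tr(mX)}{2u}+\frac{F(u)+V+M}{u}.
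\end{equation}
The first term depends only on the shape of $X$. Its one critical point is the
non-degenerate minimum $X\propto m^{-1}$, where it equals $1$. The second depends
only on $u$ and is critical where $uF'-F=V+M$. The left side of this equation
increases from $0$ to $\infty$ with positive derivative. So for $V+M>0$ there is
one solution $u_*$, a non-degenerate minimum with value $f(\alpha)=F'(u_*)$.
Thus (i) and (ii) hold on $\I=(-\min V,\infty)$, and
\begin{equation}
\Theta=(1+f)\,\Omega,\qquad
\E=\tfrac12\tr(m\bar X)+f\sqrt{\det m\,\det\bar X},\label{exE}
\end{equation}
where $\Omega$ is the area form of $m$.

\sect{IV Zero 4-D Cosmological Constant with Warping}

By a \emph{vacuum} we mean a solution with
\begin{equation}
d\bar s^2=W(y)^2\,\hat g_{\mu\nu}dx^\mu dx^\nu+\gamma_{ij}(y)\,dy^idy^j,\qquad
\hat R_{\mu\nu}=\Lambda\,\hat g_{\mu\nu}.
\end{equation}
Here $\hat g$ is maximally symmetric, the matter fields and $s$ share its
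symmetry, and $y$ runs over a closed connected oriented surface $\Sigma$. The
fields are smooth except at finitely many points $p_i$. There $W$ is bounded,
the sphere-valued scalar is continuous, and $\gamma$ is conical:
\begin{equation}
\gamma=e^{2\varphi}|dz|^2,\qquad
\varphi+\frac{\kappa^2T_i}{2\pi}\ln|z|\ \text{ bounded},\qquad
0\le\kappa^2T_i<2\pi .
\end{equation}
The form $\sigma$ is a smooth form plus the singular branes
$\sum_iT_i\delta_{p_i}$. As only $|\sigma|$ enters the action, we count it as
non-negative, and we put $T=\int_\Sigma\sigma$.

We shall use one elementary fact. A bounded function with integrable Laplacian on
a punctured disc has no delta function in its Laplacian. To see this, test with a
cutoff $\chi(\ln|z|/\ln\epsilon)$, whose gradient and Laplacian tend to zero in
$L^1$ as $\epsilon\to0$.

By symmetry $\partial_\mu\alpha=0$ and $\sigma$ has only internal indices, so
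(\ref{ricci}) gives $\bar R_{\mu\nu}=0$. For a warped product,
$\bar R_{\mu\nu}=(\Lambda-\frac14W^{-2}\nabla_\gamma^2W^4)\,\hat g_{\mu\nu}$.
Hence
\begin{equation}
\nabla_\gamma^2W^4=4\Lambda W^2 .
\end{equation}
The right side is integrable, so the equation holds across the $p_i$. Integration
over $\Sigma$ gives $\Lambda=0$. Then $W^4$ is harmonic and therefore constant.

\medskip\noindent
{\bf (A)} \emph{For every $\U$, every $M$ and all tensions, a vacuum has
$\Lambda=0$, and $\bar g$ is the direct product of Minkowski space with
$(\Sigma,\gamma)$.}

\medskip
We used only the fact that the matter Lagrangian does not involve $g^{\mu\nu}$ on
symmetric configurations. The conclusion therefore holds for any number of scalars
and two-form field strengths. We set $W=1$ from now on.

\sect{V Absence of Condensation in a Brane Fluid}

The model of \cite{g} has a real scalar and an independent closed two-form
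$\omega$. Up to conventions, it replaces $\U$ by
$\frac12g^{AB}\partial_A\alpha\,\partial_B\alpha+V(\alpha)+F(|\omega|)$. Result
(A) applies to it. In two dimensions $R_{ij}=K\gamma_{ij}$, with $K$ the Gauss
curvature, and $\omega_{ik}\omega_j{}^k$ is a multiple of $\gamma_{ij}$. Away from
the $p_i$ the internal equation is thus
\begin{equation}
K\gamma_{ij}=\kappa^2\left[\partial_i\alpha\,\partial_j\alpha
+\left(F'\,|\omega|_\gamma+|\sigma|_\gamma\right)\gamma_{ij}\right].
\label{fluid}
\end{equation}
The tensor $\partial_i\alpha\,\partial_j\alpha$ has rank at most one, so it is a
multiple of $\gamma_{ij}$ only if it vanishes. The scalar equation
$\partial_A(\Phi g^{AB}\partial_B\alpha)=\Phi V'$ then gives $V'=0$.

\medskip\noindent
{\bf (B)} \emph{In every vacuum of the model of \cite{g}, for any $F$ and any
boundary values on the branes, the scalar is a constant $\alpha_0$ with
$V'(\alpha_0)=0$. A strictly convex even potential gives no symmetry breaking.}

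\medskip
The reason is that the gradient of a real scalar produces a shear stress, which a
fluid cannot balance. This is why we have passed to the medium (\ref{action}).

\sect{VI Brane-world Solutions with Scalar Condensation}

Fix $M\in\I$ and consider a vacuum of (\ref{action}). Away from the $p_i$ we have
$X>0$, so $\alpha$ is a local diffeomorphism. Orient $\Sigma$ so that $\alpha$
preserves orientation, and use $\alpha^I$ as local coordinates. Then
\begin{equation}
X^{IJ}=s\,\gamma^{IJ},\qquad \Phi=\sqrt\gamma/s=1/\sqrt{\det X},\label{unitary}
\end{equation}
and the internal part of (\ref{ricci}) reads
\begin{equation}
K\gamma_{IJ}=\kappa^2\left(H_{IJ}+|\sigma|_\gamma\,\gamma_{IJ}\right).
\label{internal}
\end{equation}
Its trace-free part says that $H$ is a multiple of $X^{-1}$. The constraint
(\ref{constraint}) fixes the multiple, and we obtain (\ref{crit}). By (i),
$X=X_*(\alpha)$.

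Give the target the complex structure of the metric $X_*^{-1}$. By
(\ref{unitary}) the map $\alpha$ is conformal, hence holomorphic. Being
continuous, it is also holomorphic at the $p_i$, and it has a degree $n\ge1$.
Inserting (\ref{crit}) and (\ref{unitary}) in (\ref{internal}) we find
\begin{equation}
K\,dA=\kappa^2\left(\alpha^*\Theta+\sigma\right).\label{curv}
\end{equation}
By the fact noted in Section IV, this holds on all of $\Sigma$ when the conical
deficits are included on the left. The right side has positive integral. The
Gauss--Bonnet theorem then shows that $\Sigma$ is a sphere and that
\begin{equation}
n\,\T(M)+T=\frac{4\pi}{\kappa^2}.\label{sum}
\end{equation}

Conversely, take any rational map $\alpha$ of degree $n$ and any $\sigma$ with
$\kappa^2T_i<2\pi$, and suppose that (\ref{sum}) holds. Count the branch points of
$\alpha$ among the $p_i$, with $T_i=0$ if no brane is there. Write
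$\gamma=e^{2\varphi}\gamma_0$ with $\gamma_0$ the unit round metric. Then
(\ref{curv}) becomes the linear equation
\begin{equation}
-\nabla_0^2\varphi\;dA_0=\kappa^2(\alpha^*\Theta+\sigma)-dA_0 .
\end{equation}
The source has zero integral by (\ref{sum}). So there is a solution, unique up to a
constant, and it has the required logarithms at the $p_i$. Since $\alpha$ is
conformal, we can define $s$ by $\gamma=s\,\alpha^*(X_*^{-1})$, and then
$g=\bar g/s$ and $\Phi=\sqrt{-\bar g}/s$. This makes $X=X_*$, so
(\ref{constraint}) and (\ref{ricci}) hold. The ideal branes are flat and totally
geodesic, hence extremal.

It remains to check (\ref{scalar}). In the coordinates (\ref{unitary}) we have
$\Phi\,g^{KJ}H_{IJ}=\theta\,\delta^K_I$, and the equation becomes
\begin{equation}
\frac{\partial\theta}{\partial\alpha^I}
=\frac{1}{\sqrt{\det X_*}}\left.\frac{\partial\U}{\partial\alpha^I}\right|_{X_*}.
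\end{equation}
This is an identity, because $\theta$ is the value of $(\U+M)/\sqrt{\det X}$ at a
critical point.

\medskip\noindent
{\bf (C)} \emph{For $M\in\I$, the vacua are exactly the following: $\Sigma$ is a
sphere, $\alpha$ is a rational map of degree $n\ge1$, the ideal branes have arbitrary
positions, and $\gamma$ solves (\ref{curv}), which fixes it up to scale. They exist
if and only if (\ref{sum}) holds. For each $n$, and each $T\ge0$ such that
$(4\pi/\kappa^2-T)/n$ lies in the open interval $\T(\I)$, exactly one $M\in\I$
satisfies (\ref{sum}).}

\medskip
The last sentence follows from (\ref{tension}). Thus (\ref{sum}) determines an
integration constant and imposes only inequalities on the couplings. Moreover, the
construction used only a smooth family of critical points $X_*$. Non-degenerate
critical points persist under any change of $\U$ that is small, together with its
derivatives, near the compact set $\{X_*(\alpha)\}$. The simple root of (\ref{sum})
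persists too. So the flat vacuum survives all such corrections to the Lagrangian.

Breaking conformal invariance is essential for this. In the invariant model
\cite{gs}, the same integration applied to (\ref{fluid}) gives
$F'\int\omega+T=4\pi/\kappa^2$. There $F'$ is a coupling and the flux is conserved, so
the relation is a tuning of the kind found in \cite{flux}.

For an explicit case take (\ref{example}) with a round target of area $\mathcal A$ and
polar angle $\vartheta$, and
\begin{equation}
F=\tfrac12\lambda u^2,\qquad V=V_0+V_1(1-\cos\vartheta),\qquad \lambda,V_1>0 .
\end{equation}
Then $f=\sqrt{2\lambda(V+M)}$, a square root familiar from the restricted baby Skyrme
model \cite{bps}. With $M'=M+V_0>0$,
\begin{equation}
\T=\mathcal A+\frac{\mathcal A\sqrt{2\lambda}}{3V_1}
\left[(M'+2V_1)^{3/2}-M'^{\,3/2}\right].
\end{equation}
A vacuum of degree $n$ therefore exists, for every $V_0$, as soon as
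\begin{equation}
T+n\mathcal A\left(1+\tfrac43\sqrt{\lambda V_1}\right)<4\pi/\kappa^2 .
\end{equation}

This potential is invariant under rotations about the polar axis. Its only minimum is
the symmetric point $\vartheta=0$, where the mass squared is positive. For $n=1$ the map
$\alpha$ is a bijection, so we may prescribe any distinct values $\alpha(p_i)$ on the
branes, and the scalar interpolates between them. These values are coordinate
independent. If one of them is off the axis, the symmetry is spontaneously broken. This
is the picture proposed in \cite{g}, with the winding as the cause of the condensate.
The broken vacua are degenerate with the symmetric ones, when those exist.

\sect{VII Causality and a Local Energy Inequality}

Put $\bar X^{IJ}=\bar g^{AB}\partial_A\alpha^I\partial_B\alpha^J=X^{IJ}/s$. The constraint
(\ref{constraint}) is the critical point equation in (ii). Eliminating $s$, we see that
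the field equations at fixed $M$ are those of
\begin{equation}
\bar S=\int d^6x\sqrt{-\bar g}\left[\frac{\bar R}{2\kappa^2}
-\E(\alpha,\bar X)-|\sigma|_{\bar g}\right].
\end{equation}
By its definition $\E$ is homogeneous of degree one in $\bar X$, and
\begin{equation}
2\,\frac{\partial\E}{\partial\bar X}=H,\qquad
\E=\tfrac12\tr(H\bar X),\qquad \E\ge\theta\sqrt{\det\bar X}.\label{props}
\end{equation}

The principal symbol of the equation for $\alpha$, at a covector $p$, is the following
quadratic form in the polarization $v$:
\begin{equation}
p^2\,H_{IJ}v^Iv^J+\E''[Z,Z],\qquad Z^{IJ}=\xi^Iv^J+\xi^Jv^I,\qquad
\xi^I=\bar g^{AB}p_A\partial_B\alpha^I .\label{symbol}
\end{equation}
Here $\E''$ is the Hessian with respect to $\bar X$. If this form degenerates for a
timelike $p$, there is a spacelike wave front, that is, superluminal sound. We call the
medium \emph{causal} if $H>0$ and this never happens, for any $\alpha$ and any $\bar X>0$.

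Causality implies that $\E$ is concave in $\bar X$. Suppose that $\E''[Z,Z]>0$ for some
$\xi$ and $v$. As a form in $v$, it then has a positive eigenvalue relative to $H$. The
gradients of $\alpha^I$ span a spacelike plane with Lorentzian complement, so $p^2$ can be
given any value at fixed $\xi$. Choosing $p^2$ equal to minus that eigenvalue makes
(\ref{symbol}) degenerate, against causality. Hence $\E''[Z,Z]\le0$ for all $Z$ of the form
in (\ref{symbol}). These are all the symmetric $2\times2$ matrices with $\det Z\le0$, since
the corresponding binary forms factor over the reals. Any symmetric matrix is a multiple of
$\bar X$ plus a matrix that is trace-free with respect to $\bar X$, and the latter has
non-positive determinant. Homogeneity gives $\E''[\bar X,\cdot\,]=0$. So $\E''\le0$.

Conversely, if $H>0$ and $\E$ is concave, (\ref{symbol}) is negative definite for timelike
$p$. The function $\sqrt{\det\bar X}$ is concave on positive $2\times2$ matrices, so
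(\ref{exE}) shows that \emph{the medium (\ref{example}) is causal for every potential}.

A concave function lies below its tangent planes. With $H$ evaluated at $\bar X$,
(\ref{props}) gives, for every $X'>0$,
\begin{equation}
\theta\sqrt{\det X'}\le\E(X')\le\E(\bar X)+\tfrac12\tr H(X'-\bar X)=\tfrac12\tr(HX').
\end{equation}
Taking $X'=H^{-1}$ we obtain the key inequality
\begin{equation}
\sqrt{\det H}\ \ge\ \theta .\label{key}
\end{equation}
It holds in every state of the medium. By (\ref{crit}) it is an equality in the vacuum.

The stress tensor of the medium is
$H_{IJ}(\partial_A\alpha^I\partial_B\alpha^J-\frac12\bar g_{AB}\bar X^{IJ})$. Take a point
on a spacelike slice with unit normal $e_0$. By the singular value decomposition, there are
an orthonormal frame $e_1,\dots,e_5$ of the slice and an $H$-orthonormal frame of the target
in which the spatial derivative of $\alpha$ is $\mathrm{diag}(d_1,d_2)$ on $e_1,e_2$ and zero
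on the rest. Let $(v_1,v_2)$ be the derivative along $e_0$. The energy and momentum densities
are
\begin{equation}
\rho=\tfrac12\left(d_1^2+d_2^2+v_1^2+v_2^2\right),\qquad J=(d_1v_1,\,d_2v_2,\,0,0,0).
\end{equation}
On the slice $\alpha^*\Theta=\beta\,e^1\wedge e^2$, and $|\beta|\le|d_1d_2|$ by (\ref{key}).
The inequality of the arithmetic and geometric means gives
\begin{equation}
\rho^2\ \ge\ (v_1^2+d_2^2)(v_2^2+d_1^2)\ \ge\ |J|^2+\beta^2 .\label{bog}
\end{equation}
The ideal branes obey the same inequality with $\sigma$ in place of $\alpha^*\Theta$. Indeed,
their $\E$ is $\tau\sqrt{\det\bar X_Y}$, where $\bar X_Y$ is built from $Y$, and for this
$\sqrt{\det H}=\tau$.

Let $c_0,c_1,\dots,c_5$ be mutually anticommuting $8\times8$ matrices, with $c_0$ Hermitian,
$c_0^2=1$, and $c_i$ anti-Hermitian, $c_i^2=-1$. The three matrices $c_1c_0$, $c_2c_0$ and
$ic_1c_2$ are Hermitian, anticommute and square to one. Hence
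$J_ic_ic_0+i\beta c_1c_2$ has eigenvalues $\pm\sqrt{|J|^2+\beta^2}$, which (\ref{bog}) bounds
by $\rho$. Adding the two kinds of branes, and letting $\rho$ and $J$ now denote the totals,
we conclude that
\begin{equation}
\Q\equiv\rho+J_i\,c_ic_0+i\sum_{i<j}B_{ij}\,c_ic_j\ \ge\ 0,\qquad
B\equiv\alpha^*\Theta+\sigma,\qquad dB=0 .\label{Q}
\end{equation}
Any further matter that obeys the dominant energy condition for $\bar g$ adds a non-negative
term to $\Q$.

\sect{VIII Positivity of the Energy}

Fix a causal medium and a vacuum with smooth $\sigma$. The branes may be as thin as we like.
By (\ref{curv}) the vacuum has $\kappa^2B_0=K\,dA$, with total flux $4\pi$.

Consider smooth initial data for $\bar g$ with the same $M$, on a connected oriented
five-manifold $N$ without boundary. Let $h$ be the metric, $k$ the extrinsic curvature and
$\pi=k-(\tr k)h$. The constraints are
\begin{equation}
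R_h+(\tr k)^2-|k|^2=2\kappa^2\rho,\qquad \nabla^j\pi_{ij}=\kappa^2J_i .\label{ham}
\end{equation}
It is enough that $\bar X>0$ on a dense set, since (\ref{Q}) then follows by continuity. This
allows branch points. We make two assumptions.

First, $N$ has a spin$^c$ structure whose determinant bundle carries a connection of curvature
$i\kappa^2B$. This is automatic on $\R^3\times S^2$, because the flux is $4\pi$. For $n=1$ and
$\sigma=0$ it holds on every spin manifold, with the bundle pulled back from the target.

Second, outside a compact set $N$ is $\{|x|=r>r_0\}\times\Sigma$, with $x\in\R^3$, and there
\begin{gather}
h=dx^2+e^{2w}\gamma+q,\qquad \kappa^2B=\kappa^2B_0+d\left(A-*_\Sigma d_\Sigma w\right),\\
w,\ q=O(r^{-\delta}),\qquad \partial_aw,\ \nabla q,\ k,\ A=O(r^{-1-\delta}),\qquad
\delta>\tfrac12 .\nonumber
\end{gather}
Indices $a,b$ refer to $\R^3$, and $q$ is differentiated with the metric $dx^2+e^{2w}\gamma$.
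For $w=0$ the conditions on the metric are of the usual Kaluza--Klein type \cite{dai}. The
function $w(x,y)$ allows for long-range tails of the moduli. We suppose that the ADM energy and
momentum
\begin{equation}
E=\frac{1}{2\kappa^2}\lim_{r\to\infty}\oint
\left(\nabla^jq_{aj}-\nabla_aq^j{}_j-4\,\partial_aw\right)\nu^a,\qquad
P_b=\frac{1}{\kappa^2}\lim_{r\to\infty}\oint\pi_{ab}\,\nu^a
\end{equation}
exist and are finite. The integrals are over $S^2_r\times\Sigma$ and $\nu=x/r$. The term in $w$
is the ADM integrand of $dx^2+e^{2w}\gamma$. No symmetry or smallness is assumed.

\medskip\noindent\emph{The Witten identity.}
Let $\nabla$ be the spin$^c$ connection on eight-component spinors, and set
\begin{equation}
\hat\nabla_i=\nabla_i+\tfrac12k_{ij}c_jc_0,\qquad
\hat D=c_i\hat\nabla_i=c_i\nabla_i-\tfrac12(\tr k)c_0 .
\end{equation}
The operator $\hat D$ is elliptic and formally self-adjoint. Define
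\begin{equation}
\Xi_i=\mathrm{Re}\sum_{j\ne i}\langle\psi,c_ic_j\nabla_j\psi\rangle
+\tfrac12\pi_{ij}\langle\psi,c_jc_0\psi\rangle .\label{Xi}
\end{equation}
The spin$^c$ Lichnerowicz formula \cite{lm} reads
$(c_i\nabla_i)^2=\nabla^*\nabla+\frac14R_h+\frac i2\kappa^2\sum_{i<j}B_{ij}c_ic_j$. Direct
expansion gives
\[
|\hat\nabla\psi|^2-|\hat D\psi|^2=|\nabla\psi|^2-|c_i\nabla_i\psi|^2
+\pi_{ij}\,\mathrm{Re}\langle\nabla_i\psi,c_jc_0\psi\rangle
+\tfrac14\left(|k|^2-(\tr k)^2\right)|\psi|^2 .
\]
Together with (\ref{ham}) these two formulas yield
\begin{equation}
\nabla_i\Xi_i=|\hat\nabla\psi|^2-|\hat D\psi|^2
+\tfrac12\kappa^2\langle\psi,\Q\psi\rangle .\label{witten}
\end{equation}
Let $I(\psi)$ be the integral of (\ref{witten}) over $N$. It does not change when a spinor of
compact support is added to $\psi$.

\medskip\noindent\emph{The boundary term.}
In the vacuum, (\ref{curv}) says that the curvature of the $U(1)$ connection cancels that of the
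spin connection on spinors with $ic_4c_5=-1$, where $e_4,e_5$ are tangent to $\Sigma$. As $\Sigma$
is simply connected, these spinors give a four-dimensional space of parallel spinors. The matrices
$c_0,c_a$ act on it as the Dirac matrices of four dimensions.

The end of $N$ is simply connected, so its spin$^c$ connection is fixed by $B$ up to gauge. Carry a
parallel spinor $\psi_0$ to the end by rescaling the frame of $\Sigma$ by $e^{-w}$ and then applying
$(1+q)^{-1/2}$. Cut it off in the interior. The term $*_\Sigma d_\Sigma w$ cancels the change of the
spin connection of $\Sigma$, and what remains is
\begin{gather}
\nabla_j\psi_0=\tfrac14\,\omega_{jlm}c_lc_m\psi_0+\tfrac i2A_j\psi_0+O(r^{-1-2\delta}),\\
\omega_{jlm}=\tfrac12\left(\nabla_lq_{jm}-\nabla_mq_{jl}\right)+w_l\,\Pi_{jm}-w_m\,\Pi_{jl}.\nonumber
\end{gather}
Here $\Pi$ projects on $T\Sigma$ and $w_l$ is the gradient of $w$ along $\R^3$. In particular
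$\hat\nabla\psi_0$ is square integrable.

Insert this in (\ref{Xi}). In the product $c_ic_jc_lc_m$ the four-index part drops out, because the
totally antisymmetric part of $\omega_{jlm}$ vanishes. The two-index part is anti-Hermitian and has no
real expectation value. The scalar part gives $\frac12\omega_{jji}|\psi_0|^2$. Thus
\begin{align}
\Xi_a={}&\tfrac14\left(\nabla^jq_{aj}-\nabla_aq^j{}_j-4\partial_aw\right)|\psi_0|^2
+\tfrac12\pi_{aj}\langle\psi_0,c_jc_0\psi_0\rangle\nonumber\\
&+\tfrac12\sum_{j\ne a}A_j\langle\psi_0,ic_ac_j\psi_0\rangle+O(r^{-1-2\delta}).
\end{align}
In the last two expectation values $j=4,5$ do not contribute, because $c_4$ and $c_5$ reverse the sign
of $ic_4c_5$.

Choose a unit vector $\ell\in\R^3$. Let $\psi_0^{(1)},\psi_0^{(2)}$ be an orthonormal basis of the
parallel spinors with $\ell_ac_ac_0=-1$. Each has $\langle\psi_0,c_bc_0\psi_0\rangle=-\ell_b$. The term in
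$A$ cancels in the sum over the two, since $\tr[(1-\ell_dc_dc_0)c_ac_b]=0$ for $a\ne b$. Therefore
\begin{equation}
I(\psi_0^{(1)})+I(\psi_0^{(2)})=\kappa^2\,(E-\ell\cdot P).\label{boundary}
\end{equation}

\medskip\noindent\emph{Positivity.}
We claim that $\hat D$, acting on spinors of compact support, has dense range in $L^2$. A spinor
$\eta\in L^2$ orthogonal to the range is smooth and satisfies $\hat D\eta=0$. Take cutoffs $\zeta_L$ equal
to one for $r\le L$, with $|d\zeta_L|\le C/L$. From $I(\zeta_L\eta)=0$ and $\Q\ge0$ we get
\begin{equation}
\|\hat\nabla(\zeta_L\eta)\|\le\|\hat D(\zeta_L\eta)\|\le C\|\eta\|/L .
\end{equation}
So $\hat\nabla\eta=0$. If $\eta\ne0$, it vanishes nowhere, and $\partial_r\ln|\eta|=O(r^{-1-\delta})$ keeps
it bounded away from zero in the end. This contradicts $\eta\in L^2$ and proves the claim.

We can therefore choose $\xi_m$ of compact support with $\hat D(\psi_0+\xi_m)\to0$ in $L^2$. Then
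\begin{equation}
I(\psi_0)=I(\psi_0+\xi_m)\ \ge\ \|\hat\nabla(\psi_0+\xi_m)\|^2-o(1).\label{pos}
\end{equation}
So $I(\psi_0)\ge0$, and (\ref{boundary}) gives $E\ge\ell\cdot P$ for every $\ell$. That is, $E\ge|P|$.

\medskip\noindent\emph{The case $E=0$.}
Now $P=0$ and both terms in (\ref{boundary}) vanish, so $\hat\nabla(\psi_0+\xi_m)\to0$ in $L^2$ by
(\ref{pos}). Hardy's inequality along rays, with $k=O(r^{-1-\delta})$, bounds the $L^2$ norm of $\xi/r$ far out
in the end by $C\|\hat\nabla\xi\|$, for $\xi$ of compact support. As $N$ is connected, the $L^2$ norm of $\xi$
on any compact set is bounded in the same way. Hence the $\xi_m$ converge to some $\xi$, and $\psi=\psi_0+\xi$
satisfies $\hat\nabla\psi=0$. Along rays $\partial_r|\xi|=O(r^{-1-\delta})(1+|\xi|)$, so $|\xi|$ has a uniform
limit. This limit is zero because $\xi/r\in L^2$.

On the Lorentzian bundle $\R e_0\oplus TN$ consider the connection
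$\bar\nabla_ie_0=k_{ij}e_j$, $\bar\nabla_ie_j=\nabla_ie_j+k_{ij}e_0$. The equation $\hat\nabla\psi=0$ implies
that $|\psi|^2e_0+\langle\psi,c_ic_0\psi\rangle e_i$ is parallel, and this vector tends to $e_0-\ell$. Linear
combinations for different $\ell$ give parallel orthonormal sections $Z_0,Z_a$ tending to $e_0,\partial_a$.

The one-form $\varpi=-\langle Z_0,\cdot\,\rangle$ on $N$ is closed, since $k$ is symmetric. Orthogonal projection
identifies $TN$ with $Z_0^\perp$. It gives $N$ the complete metric $\tilde h=h+\varpi^2$, and it turns
$\bar\nabla$ into a torsion-free metric connection, which must be that of $\tilde h$. So $(N,\tilde h)$ has three
parallel orthonormal vector fields, tending to $\partial_a$. The flow of the first is an isometry that takes a
distant point on the $x^1$ axis to infinity. It therefore takes every compact set into the end. Since the end is
simply connected, so is $N$.

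By the de Rham decomposition theorem, $(N,\tilde h)=\R^3\times\Sigma'$ with $\Sigma'$ a simply connected surface.
It is a sphere, because $B$ has non-zero flux. Copies of $\Sigma'$ translated to infinity project onto $\Sigma$ by
coverings, hence diffeomorphisms, whose distortion tends to one. So $\Sigma'$ is isometric to $(\Sigma,\gamma)$.
Finally $\varpi=dt$ for some function $t$. The graph of $t$ in $-dt^2+\tilde h$ has induced metric $h$ and induced
connection $\bar\nabla$, so its extrinsic curvature is $k$.

\medskip\noindent
{\bf (D)} \emph{Let the medium be causal and satisfy (i) and (ii), and take any vacuum of (C) with smooth branes.
All initial data satisfying the two assumptions above have $E\ge|P|$. If $E=0$, then $(N,h,k)$ is a spacelike slice
of the vacuum geometry.}

\medskip
A semiclassical decay of flat space needs data of zero energy with a different geometry. Within this class there are
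none. For (\ref{example}) this holds however many minima $V$ has.

\sect{IX Discussion and conclusions}

With a metric-independent measure, four-dimensional flatness does not depend on the form of the matter Lagrangian.
We have seen that the existence of a flat vacuum is also robust. Minimizing $(\U+M)/\sqrt{\det X}$ at each point of
field space gives a complex structure and a two-form $\Theta$, and these determine all vacua. The Gauss--Bonnet
theorem, which forces a tuning in the flux and sigma models, here fixes the integration constant. The scalar
condenses on the branes as proposed in \cite{g}, provided that it labels them. The same form $\Theta$ supplies the
$U(1)$ connection in Witten's argument, and causality bounds it by the energy density. Stability thus needs no
supersymmetry and no relation between the potential and the other couplings.

These results do not amount to a dynamical solution of the cosmological constant problem, and they do not contradict
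Weinberg's argument \cite{weinberg}. The constant $M$ is conserved. If a phase transition changes $T$, the old value
of $M$ in general admits no maximally symmetric solution at all, and we have no mechanism that takes it to the new
value. The rescaling $\Phi\to c\,\Phi$ maps solutions to solutions, so the size of the extra dimensions is a massless
modulus for every $\U$. A realistic model would have to deal with it. The analysis is classical, and the robustness in
Section VI concerns actions of the form (\ref{action}), with no term weighted by $\sqrt{-g}$. Finally, (D) is an
energy bound for smooth branes under the stated spin$^c$ and fall-off conditions. We have not proved it for exactly
singular branes, and it is not a global existence theorem for the evolution.

\end{document}
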